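\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}

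\begin{document}

\title[Optimal Wegner estimates for random length metric graphs]
{Optimal Wegner estimates for random length metric graphs down to zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider metric graphs with random edge lengths. At energies above the
potential we prove a Wegner estimate which is linear in the number of edges
and reproduces the modulus of continuity of the length distribution. The
distribution, the vertex conditions and the vertex degrees are arbitrary.

For the Kirchhoff Laplacian with independent lengths, whose densities are
bounded above and are bounded below on some interval, we find the optimal
energy dependence on the whole half-line: the expected density of
eigenvalues per edge is at most $C(\lambda^{-3/4}+\lambda^{-1/2})$. On every
periodic graph the integrated density of states is then a globally Lipschitz
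function of $\sqrt\lambda$. It is globally Lipschitz in $\lambda$ if the
covering group grows at least as fast as $\Z^4$.
\end{abstract}

\maketitle

\section{Introduction}

A Wegner estimate bounds the expected number of eigenvalues of a random
operator in a small energy interval. If it is linear in the volume, it
controls the regularity of the integrated density of states (IDS). On a
metric graph the edge lengths are a natural source of disorder, and they can
smooth out the jumps of the IDS caused by compactly supported eigenfunctions.

Our starting point is the Wegner estimate of Lenz, Peyerimhoff, Post and
Veseli\'c \cite[Thm.~2.9]{LPPV}. It concerns the Kirchhoff Laplacian on
compact subgraphs $\Lambda$ of a graph of bounded degree, with independent
lengths whose densities are uniformly $C^1$. It states that the spectral
projections satisfy
\begin{equation}\label{eq:old}
 \EE\tr P(I)\le C_u\,|I|\,|E(\Lambda)|
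 \qquad\text{for intervals } I\subset[1/u,u].
\end{equation}
Hence the IDS of an amenable periodic graph is locally Lipschitz on
$(0,\infty)$. At a small energy $\lambda$ the proof loses a factor
$1/\lambda$, which is not integrable at the bottom of the spectrum.

We improve on~\eqref{eq:old} in its hypotheses and in its conclusion. We
obtain
\begin{itemize}
\item a Wegner estimate with an explicit constant for arbitrary length
 distributions, vertex conditions and degrees, at all energies above the
 potential (Theorem~\ref{thm:general});
\item the bound $C|E(\Lambda)|\int_I(\lambda^{-3/4}+\lambda^{-1/2})\,d\lambda$
 for all $I\subset(0,\infty)$, under weaker hypotheses than those
 of~\eqref{eq:old} (Theorem~\ref{thm:wegner}), with both exponents optimal;
\item the bound $|N(b)-N(a)|\le C|\sqrt b-\sqrt a|$ on $[0,\infty)$ for the
 IDS $N$ of any periodic graph, amenable or not (Theorem~\ref{thm:ids}).
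 This is the exact behaviour on the real line.
\end{itemize}

The rest of this section discusses earlier work, the methods and some open
questions. Section~\ref{sec:results} contains the model and the results, and
Section~\ref{sec:examples} the examples showing optimality. The three
theorems are proved in Sections~\ref{sec:general}, \ref{sec:wegner}
and~\ref{sec:ids}.

Estimates of this type go back to \cite{Weg}. For alloy-type potentials,
bounds which are linear in the volume and reproduce the modulus of continuity
of the single-site distribution are due to \cite{CHK} in Euclidean space and
to \cite{GV} on metric graphs. For random lengths, we know of two results
besides~\eqref{eq:old}, both for the lattice $\Z^d$ with $\delta$-couplings.
Klopp and Pankrashkin \cite{KP} treat Lipschitz densities, at positive
energies away from zero and from the Dirichlet spectra of the edges. They
also treat certain negative energies, which we do not. Sabri \cite{Sab} allows
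correlated distributions without atoms, but his bound is not linear in the
volume.

The proof of Theorem~\ref{thm:general} is short. It combines the scaling of
all lengths, used in \cite{LPPV}, with the known fact that non-negative
eigenvalues do not increase when an edge is made longer, see
\cite[Cor.~3.12]{BKKM}. The random variables are then changed one at a time,
as in \cite{Sto,HKN,GV}.

Low energies need a different argument, because varying a single length
always costs the factor $1/\lambda$. An eigenfunction of energy $\lambda$ is,
on average, almost constant along $n\approx\lambda^{-1/2}$ consecutive edges,
so it is controlled by its means over such blocks. We lengthen many edges of a
block simultaneously and show that spectral averaging holds for this
non-linear perturbation, with a constant independent of the size of the
block. This gains a factor $n^{-1/2}\approx\lambda^{1/4}$.

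Several ingredients have a history. Spectral averaging for linear
perturbations is classical \cite{KS,CH}. The passage from an uncertainty
principle to a Wegner estimate appears in \cite{CHK,BLS}. The conditional
distribution of a sample mean was used for eigenvalue concentration by
Chulaevsky \cite{Chu}. Comparing a function on a group with its averages over
balls is an idea of Coulhon and Saloff-Coste \cite{CS}. For
quasi-one-dimensional periodic graphs we also use Pr\"ufer variables and a
martingale approximation in the manner of Gordin \cite{Gor}.

Two questions remain open. We do not know whether
Theorems~\ref{thm:wegner} and~\ref{thm:ids} hold for all bounded densities,
without a lower bound on some interval. Secondly, for $\Z^d$-periodic graphs
one expects $N'(\lambda)\le C\lambda^{d/2-1}$ near zero. We prove this for
$d=1$, but for $d\ge2$ we only obtain $C\lambda^{d/4-1}$. In particular, we do
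not decide whether $N$ is globally Lipschitz for $d=2,3$. This resembles the
problem of bounding the density of states of the Anderson model uniformly at
weak disorder; see \cite{FH} for recent results.

\section{Model and results}\label{sec:results}

\subsection{Metric graphs and operators}

Graphs are locally finite and may have loops and multiple edges. A graph is
\emph{compact} if its edge set $E$ is finite. As in \cite{LPPV}, every edge is
identified with $[0,1]$, so that functions $f=(f_e)_{e\in E}$ live on a fixed
topological graph. For lengths $\ell=(\ell_e)_{e\in E}$ we put
\[
 \|f\|_\ell^2=\sum_e\ell_e\int_0^1|f_e|^2,\qquad (Df)_e=f_e'/\ell_e .
\]
The norm and inner product for unit lengths are denoted by $\|\cdot\|_0$ and
$\langle\cdot,\cdot\rangle_0$. Inner products are linear in the second
argument.

A self-adjoint vertex condition at $v$ consists of a subspace
$\mathcal G_v\subset\mathbb C^{\deg v}$ and a Hermitian operator $A_v$ on it
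\cite{Kuc}. Let $\underline f(v)$ be the vector of boundary values of $f$ at
$v$, and let $q$ be a bounded real function on the topological graph. The
operator $H_\ell=-D^2+q$ is the one associated, in the norm $\|\cdot\|_\ell$,
with the form
\[
 \hh_\ell(f)=\sum_e\int_0^1\bigl(\ell_e^{-1}|f_e'|^2+\ell_eq_e|f_e|^2\bigr)
  +\sum_v\langle\underline f(v),A_v\underline f(v)\rangle .
\]
The form domain
$\mathcal Q=\{f\in\bigoplus_eH^1(0,1):\underline f(v)\in\mathcal G_v
\text{ for all }v\}$ does not depend on $\ell$. The \emph{Kirchhoff} condition
is $\mathcal G_v=\mathbb C(1,\dots,1)$, $A_v=0$, and the \emph{Dirichlet}
condition is $\mathcal G_v=\{0\}$. We write $P(I)$ for the spectral
projections of $H_\ell$ and, on a compact graph,
$\cN(\lambda,\ell)=\tr P((-\infty,\lambda])$.

\subsection{Wegner estimates}

For random lengths, not necessarily independent, define
\[
 s_e(\delta)=\EE\,\sup_{x\in\R}
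 \PP\bigl(x\le\ell_e\le x+\delta\bigm|(\ell_{e'})_{e'\ne e}\bigr),
\]
using a regular conditional distribution. For independent lengths this is the
modulus of continuity of the distribution of $\ell_e$.

\begin{theorem}\label{thm:general}
Let $\Lambda$ be a compact graph with arbitrary fixed self-adjoint vertex
conditions and a fixed potential with $q_-\le q\le q_+$. Let the lengths be
random variables with values in $(0,\lmax]$. Then, for $q_+<a\le b$,
\[
 \EE\tr P([a,b])\le\Bigl(2+\frac{\lmax}{\pi}\sqrt{b-q_-}\Bigr)
 \sum_{e\in E(\Lambda)}s_e\Bigl(\lmax\,\frac{b-a}{b-q_+}\Bigr).
\]
\end{theorem}

For $q=0$ and bounded densities this contains~\eqref{eq:old}. To reach the
bottom of the spectrum we use the following hypothesis.

\begin{assumption}\label{ass}
We have $q=0$, and each vertex carries the Kirchhoff or the Dirichlet
condition. The lengths are independent, with values in
$[\lmin,\lmax]\subset(0,\infty)$ and densities $h_e$. There are constants
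$c_h,C_h>0$ such that, for every $e$, we have $h_e\le C_h$ everywhere and
$h_e\ge c_h$ on some interval of length $c_h$.
\end{assumption}

This covers uniform distributions and all uniformly Lipschitz families of
densities, in particular those of \cite[Assumption~2.8]{LPPV}.

\begin{theorem}\label{thm:wegner}
There is a constant $C$, depending only on $\lmin,\lmax,c_h,C_h$, such that
\[
 \EE\tr P(I)\le C\,|E(\Lambda)|\int_I
 \bigl(\lambda^{-3/4}+\lambda^{-1/2}\bigr)\,d\lambda
\]
for every compact graph $\Lambda$ satisfying Assumption~\ref{ass} and every
Borel set $I\subset(0,\infty)$.
\end{theorem}

\subsection{The IDS of periodic graphs}

A \emph{covering model} consists of a connected non-compact graph $X$, a group
$\Gamma$ of automorphisms acting freely on vertices and edges with finitely
many orbits, and independent lengths in $[\lmin,\lmax]$ with a
$\Gamma$-invariant law. We take $q=0$ and Kirchhoff conditions. Let $\cF$
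consist of one edge from each orbit. The IDS is
\[
 N(\lambda)=\frac{\EE\tr[\one_\cF P((-\infty,\lambda])]}{\EE\vol(\cF,\ell)},
\]
where $\vol$ denotes the total length. It vanishes for $\lambda\le0$, since
$H_\ell\ge0$ and non-zero constants are not square integrable.

We shall use \cite[Thm.~2.6]{LPPV}. Let $\Gamma$ be amenable, let $(I_n)$ be a
tempered F{\o}lner sequence, and give
$\Lambda_n=\bigcup_{\gamma\in I_n}\gamma\cF$ Dirichlet conditions at its
boundary vertices. Then, almost surely,
\begin{equation}\label{eq:approx}
 \cN_{\Lambda_n}(\lambda,\ell)/\vol(\Lambda_n,\ell)\longrightarrow N(\lambda)
 \quad\text{at all continuity points of }N .
\end{equation}

The group $\Gamma$ is finitely generated. Fix a finite generating set and let
$V(t)$ be the number of elements of word length at most $t$.

\begin{theorem}\label{thm:ids}
Consider a covering model satisfying Assumption~\ref{ass}. There are
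constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] $N(b)-N(a)\le C(\sqrt b-\sqrt a)$ for all $0\le a\le b$.
\item[(b)] $N'(\lambda)\le C\lambda^{-1}V(c\lambda^{-1/2})^{-1/2}$ for almost
 all $\lambda\in(0,1]$. In particular, $N$ is globally Lipschitz on $\R$ if
 $\inf_{t\ge1}V(t)/t^4>0$.
\end{enumerate}
\end{theorem}

For singular distributions we have the following consequence of
Theorem~\ref{thm:general}.

\begin{corollary}\label{cor}
Consider a covering model with amenable $\Gamma$, and let $s=\max_es_e$. Then
\[
 N(b)-N(a-0)\le\frac1{\lmin}\Bigl(2+\frac{\lmax}{\pi}\sqrt b\Bigr)\,
 s\Bigl(\lmax\,\frac{b-a}{b}\Bigr),\qquad 0<a\le b .
\]
In particular, $N$ is continuous if the length distributions have no atoms.
\end{corollary}

\begin{proof}
At continuity points $a,b$ this follows from Theorem~\ref{thm:general},
\eqref{eq:approx} and Fatou's lemma. In general, approximate $[a,b]$ from
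outside and use that $s$ is right continuous.
\end{proof}

\section{Paths and cycles as extremal examples}\label{sec:examples}

\subsection{Paths}

Let $\Lambda$ be a path of $n$ edges, with Dirichlet conditions at its ends and
Kirchhoff conditions elsewhere. Let the lengths satisfy Assumption~\ref{ass}
and be identically distributed, with mean $\bar\ell$ and variance $v^2$. The
lowest eigenvalue is $\pi^2/\vol(\Lambda,\ell)^2$, and
$|\vol(\Lambda,\ell)-n\bar\ell|\le2v\sqrt n$ with probability at least $3/4$.
So for large $n$ there is an interval $I_n$ around $\pi^2/(n\bar\ell)^2$, of
length of order $n^{-5/2}$, with
\[
 \EE\tr P(I_n)\ge\frac34,\qquad n\int_{I_n}\lambda^{-3/4}\,d\lambda=O(1).
\]
Hence $\lambda^{-3/4}$ in Theorem~\ref{thm:wegner} cannot be replaced by any
function which is $o(\lambda^{-3/4})$ as $\lambda\to0$, however smooth the
density. The term $\lambda^{-1/2}$ is forced by Weyl's law.

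The two-sided infinite path is isometric to $\R$, so that
$N(\lambda)=\sqrt\lambda/\pi$, as observed in \cite[Rem.~2.11]{LPPV}. Thus
Theorem~\ref{thm:ids}(a) is optimal as a statement about all covering models.
Note that the optimal exponents in finite and infinite volume differ.

\subsection{Single edges and cycles}

A single Dirichlet edge has the eigenvalue $\pi^2/\ell_e^2$, so the modulus
$s_e$ in Theorem~\ref{thm:general} cannot be improved beyond constants. A
single Neumann edge with constant potential $q_+$ has the eigenvalue $q_+$
whatever its length, so the condition $a>q_+$ is needed.

Now let a covering model have identically distributed lengths with an atom at
$x$, and let $X$ contain a cycle. We may assume that the cycle contains an
edge of $\cF$. With positive probability all its edges have length $x$. The
function $\sin(2\pi t/x)$ of the arc length $t$ along the cycle, extended by
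zero, is then an eigenfunction, and so $N$ jumps at $(2\pi/x)^2$. By
Corollary~\ref{cor}, the IDS of an amenable periodic graph with a cycle, such
as the Kagome lattice studied in \cite{LPPV}, is therefore continuous if and
only if the common length distribution has no atoms.

\section{Proof of the Wegner estimate for arbitrary distributions}
\label{sec:general}

We prove Theorem~\ref{thm:general}. The number $\cN(\lambda,\ell)$ is the
largest dimension of a subspace of $\mathcal Q$ on which the form
\[
 \hh_\ell(f)-\lambda\|f\|_\ell^2
 =\sum_e\int_0^1\bigl(\ell_e^{-1}|f_e'|^2-\ell_e(\lambda-q_e)|f_e|^2\bigr)
 +\sum_v\langle\underline f(v),A_v\underline f(v)\rangle
\]
is non-positive. For $\lambda>q_+$ this form is non-increasing in each
$\ell_e$, so $\cN(\lambda,\ell)$ is non-decreasing in each $\ell_e$.

Put $\tau=(a-q_+)/(b-q_+)\in(0,1]$. Then $\tau(b-q)\le a-q$, so the form for
$(b,\tau\ell)$ dominates the form for $(a,\ell)$. Hence
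$\cN(b,\tau\ell)\le\cN(a,\ell)$. Replacing $\ell_e$ by $\tau\ell_e$ for one
edge after another, we get
\begin{equation}\label{eq:tele}
 \tr P((a,b])\le\cN(b,\ell)-\cN(b,\tau\ell)
 =\sum_e\bigl(G_e(\ell_e)-G_e(\tau\ell_e)\bigr).
\end{equation}
Here $G_e(x)$ is the counting function at energy $b$ when $e$ has length $x$,
the earlier edges have their scaled lengths and the later edges their original
ones. It is a non-decreasing, integer-valued function on $(0,\lmax]$,
determined by $(\ell_{e'})_{e'\ne e}$.

The conditions $f_e(0)=f_e(1)=0$ define a subspace of $\mathcal Q$ of
codimension at most two. On it, the form is the direct sum of a form
independent of $x$ and the form of the edge $e$ with Dirichlet conditions. The
latter has at most $x\sqrt{b-q_-}/\pi$ eigenvalues up to $b$. Thus $G_e$ has at
most $2+\lmax\sqrt{b-q_-}/\pi$ jumps, counted with multiplicity.

A jump at $y$ contributes to~\eqref{eq:tele} only if
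$\tau\ell_e\le y\le\ell_e$, and this implies
$y\le\ell_e\le y+(1-\tau)\lmax$. Conditioning on the other lengths and using
$1-\tau=(b-a)/(b-q_+)$, we obtain the asserted bound for $(a,b]$. Finally,
apply it to $(a',b]$ and let $a'\uparrow a$. This gives the bound for $[a,b]$,
because $s_e$ is right continuous by compactness and dominated convergence.
\qed

\section{Proof of the Wegner estimate down to zero energy}\label{sec:wegner}

In this section Assumption~\ref{ass} is in force, and $c,C$ denote positive
constants depending only on $\lmin,\lmax,c_h,C_h$. We treat compact graphs and
covering models together. For a compact graph, $\Gamma$ is trivial and
$\cF=E$. For Borel sets $I\subset(0,\infty)$ we write
\[
 \mu(I)=\int_I\frac{d\lambda}{\lambda}.
\]

\subsection{Spectral averaging over many edges}

For a square integrable function $\phi$, let $\nu_{\phi,\ell}$ be the spectral
measure of $H_\ell$ for the vector $\phi/\ell$. If $(f_j)$ is an orthonormal
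basis of $\ran P(I)$ with respect to $\|\cdot\|_\ell$, then
\begin{equation}\label{eq:nu}
 \nu_{\phi,\ell}(I)=\sum_j|\langle\phi,f_j\rangle_0|^2 .
\end{equation}

\begin{lemma}\label{lem:line}
Let $\ell$ be bounded above and away from zero, and let $\phi$ be supported on
a finite set $S$ of edges. Then, for all Borel sets $I\subset(0,\infty)$,
\[
 \int_0^\infty\nu_{\phi,\ell+t\one_S}(I)\,dt\le\|\phi\|_0^2\,\mu(I).
\]
\end{lemma}

\begin{proof}
Assume $\|\phi\|_0=1$. We pass to a first order system, in which the lengths
appear linearly. Let $\partial f=f'$ with domain $\mathcal Q$. This is a closed,
densely defined operator for $\|\cdot\|_0$, and
$H_\ell=\ell^{-1}\partial^*\ell^{-1}\partial$. The operator
$\mathcal D(f,\psi)=(\partial^*\psi,\partial f)$ is self-adjoint.

Fix $z$ with $\re z>0$ and $\im z>0$, and let $\Phi=(\phi,0)$. For $\im w>0$
define
\[
 \Psi=(\mathcal D-z\ell-w\one_S)^{-1}\Phi,\qquad
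 G(w)=\langle\Phi,\Psi\rangle_0 .
\]
The inverse exists since $\im z\cdot\inf\ell>0$, and $G$ is holomorphic. As
$\Phi$ is supported on $S$,
\[
 \im G(w)\ge\im w\,\|\one_S\Psi\|_0^2\ge\im w\,|G(w)|^2 .
\]
So $G$ is a Herglotz function with $|G(w)|\le1/\im w$. Therefore
$G(w)=\int(x-w)^{-1}d\eta(x)$ for a positive measure $\eta$ of mass at most one.

Now let $w=zt$ with $t>0$, and write $\ell_t=\ell+t\one_S$ and
$\Psi=(f,\psi)$. The equations $\partial^*\psi-z\ell_tf=\phi$ and
$\partial f=z\ell_t\psi$ give $(H_{\ell_t}-z^2)f=z\phi/\ell_t$. Hence
$zG(zt)=\int z^2(\lambda-z^2)^{-1}d\nu_{\phi,\ell_t}(\lambda)$, and taking
imaginary parts yields
\[
 \int\im\frac1{\lambda-z^2}\;\lambda\,d\nu_{\phi,\ell_t}(\lambda)
 =\int\im\frac z{x-zt}\,d\eta(x).
\]
The last integrand equals $x\im z/|x-zt|^2$, which is non-positive for
$x\le0$. For $x>0$ it is positive and equals $-\frac d{dt}\arg(x-zt)$, so its
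integral over $t>0$ is at most $\pi$. Consequently the measure
$\bar\nu=\lambda\int_0^\infty\nu_{\phi,\ell_t}\,dt$ satisfies
$\int\im(\lambda-\zeta)^{-1}d\bar\nu(\lambda)\le\pi$ for every $\zeta=z^2$ in
the upper half-plane. Integrate over $\re\zeta\in(a,b)$ and let
$\im\zeta\to0$. Fatou's lemma gives $\bar\nu((a,b))\le b-a$, which proves the
lemma.
\end{proof}

Next we split off a smooth part of each distribution. Fix a probability
density $g=\chi^2$ with a real $\chi\in C_c^\infty(0,c_h)$. Its Fisher
information $\int g'^2/g=4\int\chi'^2$ is finite. Let $g_e$ be a translate of
$g$ supported where $h_e\ge c_h$, chosen to be constant along orbits. With
$p=\min\{1/2,c_h/\|g\|_\infty\}$ we have
\[
 h_e=p\,g_e+(1-p)\,\tilde h_e ,
\]
where $\tilde h_e\le2C_h$ is a probability density.

The lengths can thus be generated in two steps. First choose a random set
$\cS$ of edges, containing each edge independently with probability $p$. Given
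$\cS$, choose the lengths independently, with density $g_e$ for $e\in\cS$ and
$\tilde h_e$ otherwise. Put $\sigma_e=-(g_e'/g_e)(\ell_e)$ for $e\in\cS$ and
$\sigma_e=0$ otherwise. Given $\cS$, these variables are independent and
centred, so for finite edge sets $S$
\begin{equation}\label{eq:score}
 \EE\Bigl(\Bigl|\sum_{e\in S}\sigma_e\Bigr|^2\Bigm|\cS\Bigr)\le C|S| .
\end{equation}

\begin{lemma}\label{lem:avg}
Given $\cS$, let $S$ be a single edge or a finite subset of $\cS$, and let
$\phi$ be supported on $S$. Then
\[
 \EE\bigl(\nu_{\phi,\ell}(I)\bigm|\cS\bigr)
 \le C\,|S|^{1/2}\,\|\phi\|_0^2\,\mu(I).
\]
\end{lemma}

\begin{proof}
Fix the lengths outside $S$. For a single edge the claim follows from
Lemma~\ref{lem:line}, as the conditional density is bounded.

Let $S\subset\cS$ and pick $e_0\in S$. Write $\ell_e=y_e+t$ for $e\in S$, with
$y_{e_0}=0$. This change of variables has Jacobian one, and the joint density
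is $\rho(y,t)=\prod_{e\in S}g_e(y_e+t)$. For fixed $y$ apply
Lemma~\ref{lem:line}, starting at the smallest $t$ with
$\min_e(y_e+t)\ge\lmin$. This bounds the expectation by
$\|\phi\|_0^2\,\mu(I)\int\sup_t\rho(y,t)\,dy$. By~\eqref{eq:score},
\[
 \int\sup_t\rho(y,t)\,dy\le\iint|\partial_t\rho|\,dt\,dy
 =\EE\Bigl(\Bigl|\sum_{e\in S}\sigma_e\Bigr|\Bigm|\cS\Bigr)\le C|S|^{1/2}.
 \qedhere
\]
\end{proof}

\subsection{Reduction of the trace to local averages}

Let $I\subset(0,b]$, let $(f_j)$ be as in~\eqref{eq:nu}, and put
\[
 W=\sum_{e\in\cF}\EE\sum_j\int_0^1|f_{j,e}|^2,\qquad
 W'=\sum_{e\in\cF}\EE\sum_j\int_0^1|f_{j,e}'|^2 .
\]
The contribution of an edge to either sum depends only on its orbit. Up to
constants, $W$ equals $\EE\tr[\one_\cF P(I)]$. It is finite, because
$\sum_j|f_j(x)|^2$ is the squared norm of the evaluation at $x$ on
$\ran P(I)$, which is at most $C(1+b)$ by the Sobolev inequality on one edge.

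We claim that
\begin{equation}\label{eq:energy}
 W'\le CbW .
\end{equation}
Indeed, write $P=P(I)$ and use Hilbert--Schmidt norms with respect to
$\|\cdot\|_\ell$. Invariance of the law and $\|DP\|^2\le b$ give
\begin{align*}
 \EE\|\one_\cF DP\|_{\rm HS}^2
 &=\sum_{\gamma\in\Gamma}\EE\|\one_\cF DP\one_{\gamma\cF}\|_{\rm HS}^2
 =\sum_{\gamma\in\Gamma}\EE\|\one_{\gamma^{-1}\cF}DP\one_\cF\|_{\rm HS}^2\\
 &=\EE\|DP\one_\cF\|_{\rm HS}^2\le b\,\EE\|P\one_\cF\|_{\rm HS}^2 .
\end{align*}

We first deal with energies away from zero. Let $(\psi_i)_{i\ge0}$ be the
orthonormal cosine basis of $L^2(0,1)$. For an integer $K\ge1$,
\begin{equation}\label{eq:cos}
 \int_0^1|f_e|^2\le\sum_{i<K}\Bigl|\int_0^1\psi_if_e\Bigr|^2
 +\frac1{\pi^2K^2}\int_0^1|f_e'|^2 .
\end{equation}
By Lemma~\ref{lem:avg} and~\eqref{eq:energy},
$W\le CK|\cF|\mu(I)+CbK^{-2}W$. Taking for $K$ a large multiple of
$1+\sqrt b$, we obtain
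\begin{equation}\label{eq:high}
 W\le C(1+\sqrt b)\,|\cF|\,\mu(I).
\end{equation}

At low energies we average over many edges. A \emph{chain} is a finite
sequence of edges in which consecutive edges have a common vertex.

\begin{definition}
Let $n,r\ge1$. An \emph{$(n,r)$-system} assigns to each $e\in\cF$ a set $B_e$
of $n$ edges and, to each $e'\in B_e$, a chain of at most $r$ edges from $e$ to
$e'$. We require that all these chains together visit each orbit of edges at
most $rn$ times.
\end{definition}

Given such a system, let $S_e=B_e\cap\cS$. We call $e$ \emph{good} if
$|S_e|\ge pn/2$. Put $\phi_e=\one_{S_e}/|S_e|$ if $e$ is good, and $\phi_e=0$
otherwise.

\begin{lemma}\label{lem:sample}
There is $c_0>0$, depending only on $\lmin,\lmax,c_h,C_h$, such that for every
$(n,r)$-system with $r^2b\le c_0$
\begin{equation}\label{eq:sample}
 W\le C\sum_{e\in\cF}\EE\,\nu_{\phi_e,\ell}(I)+\frac Cn\,|\cF|\,\mu(I).
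\end{equation}
Consequently,
\begin{equation}\label{eq:low}
 W\le Cn^{-1/2}\,|\cF|\,\mu(I).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\mathcal Q$ and write $[f]_e=\int_0^1f_e$. Since $f$ is continuous,
$|[f]_e-[f]_{e'}|^2$ is at most $r$ times the sum of $\int_0^1|f'_{e''}|^2$ over
the edges $e''$ of the chain from $e$ to $e'$. Summing over all chains, we get
\begin{equation}\label{eq:poincare}
 \sum_{e\in\cF}\frac1n\sum_{e'\in B_e}\EE\sum_j
 \bigl|[f_j]_e-[f_j]_{e'}\bigr|^2\le r^2W' .
\end{equation}
If $e$ is good, then $\langle\phi_e,f\rangle_0$ is the mean of $[f]_{e'}$ over
$e'\in S_e$, and so
\[
 |[f]_e|^2\le2|\langle\phi_e,f\rangle_0|^2
 +\frac4{pn}\sum_{e'\in B_e}\bigl|[f]_e-[f]_{e'}\bigr|^2 .
\]
The event that $e$ is not good depends only on $\cS$. By Chebyshev's inequality
its probability is at most $4/(pn)$. On this event we apply
Lemma~\ref{lem:avg} to $\sum_j|[f_j]_e|^2=\nu_{\one_e,\ell}(I)$. Together
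with~\eqref{eq:poincare} and the case $K=1$ of~\eqref{eq:cos}, this gives
\[
 W\le2\sum_{e\in\cF}\EE\,\nu_{\phi_e,\ell}(I)+\frac Cn|\cF|\mu(I)
 +\Bigl(1+\frac{4r^2}p\Bigr)W' .
\]
By~\eqref{eq:energy}, the last term is at most $W/2$ if $c_0$ is small. This
proves~\eqref{eq:sample}. For good $e$ we have
$|S_e|^{1/2}\|\phi_e\|_0^2=|S_e|^{-1/2}\le Cn^{-1/2}$, so~\eqref{eq:low}
follows from Lemma~\ref{lem:avg}.
\end{proof}

\subsection{Compact graphs}

\begin{lemma}\label{lem:tour}
A compact connected graph with at least $n$ edges has an $(n,4n)$-system in
which each edge belongs to at most $4n$ of the sets $B_e$.
\end{lemma}

\begin{proof}
Doubling all edges gives an Eulerian graph, so there is a closed walk which
traverses each edge exactly twice. For each $e$ choose one of its traversals,
and consider the window of $2n$ consecutive steps of the walk starting there.
It contains at least $n$ distinct edges. Let $B_e$ consist of $n$ of them, and
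use initial segments of the window as chains. Each edge occurs at most $4n$
times in all windows together, and each window carries $n$ chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wegner}]
We may assume that $\Lambda$ is connected and, by dyadic decomposition, that
$I\subset(b/2,b]$. Fix $c_1>0$ with $16c_1^2\le c_0$ and $c_1\lmax\le1$. For
$b\ge c_1^2$ the claim follows from~\eqref{eq:high}. For $b<c_1^2$ put
\begin{equation}\label{eq:n}
 n=\lfloor c_1b^{-1/2}\rfloor\ge\tfrac12c_1b^{-1/2}.
\end{equation}
If $|E(\Lambda)|\ge n$, then Lemma~\ref{lem:tour} and~\eqref{eq:low} give
\[
 \EE\tr P(I)\le C|E(\Lambda)|\,b^{1/4}\mu(I)
 \le C|E(\Lambda)|\int_I\lambda^{-3/4}\,d\lambda .
\]
If $|E(\Lambda)|<n$, then $\vol(\Lambda,\ell)<b^{-1/2}$. A real eigenfunction
$f$ with eigenvalue $\lambda>0$ has a zero, either at a Dirichlet vertex or
because it is orthogonal to the constants. Hence
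$\|f\|_\ell\le\vol(\Lambda,\ell)\|Df\|_\ell$. It follows that $\lambda>b$, so
$P(I)=0$.
\end{proof}

\section{Proof of the regularity of the IDS}\label{sec:ids}

We prove Theorem~\ref{thm:ids}. Constants may now depend on the covering
model, and all $O(\cdot)$ terms are bounded by non-random constants.

\subsection{The bound in terms of growth}

By~\eqref{eq:high} and $N(0)=0$, the IDS is absolutely continuous, and
$N'(\lambda)\le C(\lambda^{-1}+\lambda^{-1/2})$ almost everywhere. So it
suffices to prove the bound in (b), and the bound
$N'(\lambda)\le C\lambda^{-1/2}$, for small $\lambda$.

Let $t\ge1$. For $e\in\cF$, let $B_e$ consist of the edges $\gamma e$ with
$\gamma$ of word length at most $t$. Concatenating translates of finitely many
fixed chains, we can join $e$ to each of them by a chain of at most $Ct$ edges.
As $\cF$ is finite, this is a $(V(t),C't)$-system. Now~\eqref{eq:low}, with
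$t=cb^{-1/2}$ and $I\subset(b/2,b]$, gives the bound in (b).

If $\inf_{t\ge1}V(t)/t^2>0$, this bound implies (a). Otherwise $V(t)\le t^2$
along a sequence $t\to\infty$. By Gromov's theorem \cite{Gro}, in the form
of \cite{DW} which needs a polynomial bound only along a sequence, $\Gamma$ is
virtually nilpotent. By Bass' formula \cite{Bas}, $V(t)$ is then comparable to
$t^d$ for an integer $d$, and $d\ge2$ unless $\Gamma$ is virtually cyclic. It
remains to prove (a) when $\Gamma$ has an infinite cyclic subgroup
$\langle T\rangle$ of finite index.

\subsection{Counting eigenvalues on quasi-one-dimensional graphs}

Passing to a subgroup of finite index does not change $N$. Choose a connected
set $\cF_0$ of representatives for the edge orbits of $\langle T\rangle$, by
lifting a spanning tree of the quotient and attaching lifts of the other
edges. The set $A$ of integers $a\ne0$ for which $T^a\cF_0$ meets $\cF_0$ is
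finite and symmetric, and it generates $\Z$. With $Q=2\max A$ define the
\emph{cells}
\[
 X_i=\bigcup_{(i-1)Q\le a<iQ}T^a\cF_0,\qquad i\in\Z .
\]
Only consecutive cells meet.

Each cell is connected. To see this, write the difference of two integers in
$[0,Q)$ as a sum of elements of $A$. As long as steps of both signs are left,
take a positive one from positions below $Q/2$ and a negative one otherwise.
The remaining steps lead monotonically to the target, so we never leave
$[0,Q)$.

Put $\Sigma_i=X_i\cap X_{i+1}$ and $X_{i,j}=X_{i+1}\cup\dots\cup X_j$. Let
$\cN_{i,j}(k)$ be the number of eigenvalues up to $k^2$ on $X_{i,j}$, with
Dirichlet conditions on $\Sigma_i\cup\Sigma_j$. The next result says that this
number has bounded fluctuations up to the length scale $k^{-2}$, which is much
larger than the wavelength.

\begin{proposition}\label{prp:count}
There are $\kappa,c,C>0$ such that
$\EE\,|\cN_{0,L}(k)-\kappa kL|^2\le C$ whenever $0<k\le c$ and
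$1\le L\le k^{-2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: resistances.}
For $i<j$, let $u_{i,j}$ be the potential of the unit current through $X_{i,j}$.
It is linear on edges, satisfies the Kirchhoff condition off
$\Sigma_i\cup\Sigma_j$, vanishes on $\Sigma_i$, and equals the effective
resistance $R_{i,j}$ on $\Sigma_j$. We set $R_{i,i}=0$. Conservation of current
gives
\begin{equation}\label{eq:level}
 \sum_{x:\,u_{i,j}(x)=s}|Du_{i,j}(x)|=1
\end{equation}
for every $s\in(0,R_{i,j})$ which is not the value at a vertex. In particular
$|Du_{i,j}|\le1$, so $u_{i,j}$ oscillates by $O(1)$ on each cell.

Let $u=u_{0,L}$ and $0\le i<j\le L$. Integrating $Du\,Du_{i,j}$ over $X_{i,j}$
by parts in both ways shows that $R_{i,j}$ is a weighted mean of $u$ over
$\Sigma_j$ minus a weighted mean of $u$ over $\Sigma_i$. With $s_i=R_{0,i}$, it
follows that
\begin{equation}\label{eq:add}
 u=s_i+O(1)\ \text{ on }X_i,\qquad R_{0,L}=R_{0,i}+R_{i,L}+O(1).
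\end{equation}
The resistance of one cell lies between two positive constants, and shorting
$\Sigma_{i-1}$ gives $R_{0,i}\ge R_{0,i-1}+R_{i-1,i}$. Together
with~\eqref{eq:add}, this shows that $r_i=s_i-s_{i-1}$ satisfies
$c\le r_i\le C$.

By~\eqref{eq:add} and stationarity, the sequence $\EE R_{0,i}$ is additive up to
a bounded error. Hence $\EE R_{0,i}=\bar ri+O(1)$ for some $\bar r>0$. Let
$\mathcal A_i$ be the $\sigma$-algebra generated by the lengths in $X_{0,i}$,
and consider the martingale $Y_i=\EE(R_{0,L}\mid\mathcal A_i)-\EE R_{0,L}$.
Since $R_{i,L}$ is independent of $\mathcal A_i$, \eqref{eq:add} gives
\begin{equation}\label{eq:mart}
 s_i=\bar ri+Y_i+Z_i,\qquad Z_i=O(1),\qquad Y_i-Y_{i-1}=O(1).
\end{equation}

\emph{Step 2: comparison with a string.}
Let $m_i=\vol(X_i,\ell)$. For $F\in H_0^1(0,s_L)$ put
$|F|_m^2=\sum_{i=1}^Lm_i|F(s_i)|^2$. Let $\widetilde\cN(k)$ be the largest
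dimension of a subspace on which $\|F'\|\le k|F|_m$. This is the number of
eigenvalues up to $k^2$ of a string with fixed ends and point masses $m_i$ at
$s_i$. We claim that, for small $k$,
\begin{equation}\label{eq:string}
 \widetilde\cN\Bigl(\frac k{1+Ck}\Bigr)\le\cN_{0,L}(k)
 \le\widetilde\cN\Bigl(\frac k{1-Ck}\Bigr).
\end{equation}

For $f$ in the form domain on $X_{0,L}$, define
$(Jf)(s)=\sum_{u(x)=s}|Du(x)|f(x)$ for $s$ as in~\eqref{eq:level}. By the
Kirchhoff condition for $u$, this function extends continuously to $[0,s_L]$,
and it vanishes at the endpoints. By~\eqref{eq:level} and Jensen's inequality,
$|(Jf)'(s)|^2\le\sum_{u(x)=s}|Df(x)|^2/|Du(x)|$. Integrating over $s$ gives
\[
 \|(Jf)'\|\le\|Df\|_\ell .
\]
Also by~\eqref{eq:level}, we have $J(F\circ u)=F$ and
$\|D(F\circ u)\|_\ell=\|F'\|$.

The number $(Jf)(s_i)$ is a convex combination of values of $f$ on
$\{u=s_i\}$. By~\eqref{eq:add} and $r_j\ge c$, this set lies in cells $X_j$ with
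$|j-i|\le C$. For $x\in X_i$, we can therefore bound $|f(x)-(Jf)(s_i)|^2$ by a
constant times the integral of $|Df|^2$ over these cells. Integrating over $x$
and summing over $i$ yields
\[
 \bigl|\,\|f\|_\ell-|Jf|_m\bigr|\le C\|Df\|_\ell .
\]
Thus $J$ maps a subspace on which $\|Df\|_\ell\le k\|f\|_\ell$ injectively to
one on which $\|F'\|\le k(1-Ck)^{-1}|F|_m$. In the other direction,
$F\mapsto F\circ u$ maps a subspace on which $\|F'\|\le k(1+Ck)^{-1}|F|_m$
injectively to one on which $\|Df\|_\ell\le k\|f\|_\ell$. This
proves~\eqref{eq:string}.

\emph{Step 3: the Pr\"ufer angle.}
Let $F$ be the continuous piecewise linear function with $F(0)=0$, $F'(0)=1$ and
$F'(s_i+)-F'(s_i-)=-k^2m_iF(s_i)$. By Sturm's oscillation theorem,
$\widetilde\cN(k)$ is the number of zeros of $F$ in $(0,s_L]$. Put
$\bar m=\EE m_i$ and $\alpha=(\bar m\bar r)^{1/2}$, and write
\[
 \bigl(k\sqrt{\bar m}\,F,\ \sqrt{\bar r}\,F'\bigr)
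 =\varrho\,(\sin\theta,\cos\theta),\qquad\varrho>0,\quad\theta(0)=0 .
\]
From $s_{i-1}$ to $s_i$, the angle follows the equation
$\dot\theta=(\alpha k/\bar r)\cos^2\theta$ for a time $r_i$. The jump at $s_i$
amounts to following $\dot\theta=(\alpha k/\bar m)\sin^2\theta$ for a time
$m_i$. So $\theta_i=\theta(s_i+)$ is $\mathcal A_i$-measurable,
$\widetilde\cN(k)=\theta_L/\pi+O(1)$, and
\[
 \theta_i-\theta_{i-1}=\alpha k\Bigl(\frac{r_i}{\bar r}\cos^2\theta_{i-1}
 +\frac{m_i}{\bar m}\sin^2\theta_{i-1}\Bigr)+O(k^2).
\]
Inserting~\eqref{eq:mart} and summing, we find
\begin{align*}
 \theta_L-\alpha kL
 ={}&\alpha k\sum_{i=1}^L\Bigl(\frac{Y_i-Y_{i-1}}{\bar r}\cos^2\theta_{i-1}
   +\frac{m_i-\bar m}{\bar m}\sin^2\theta_{i-1}\Bigr)\\
 &+\frac{\alpha k}{\bar r}\sum_{i=1}^L(Z_i-Z_{i-1})\cos^2\theta_{i-1}+O(k^2L).
\end{align*}
The first sum consists of bounded martingale differences, so its
$L^2(\PP)$-norm is $O(\sqrt L)$. The second sum is $O(1+kL)$ by summation by
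parts, because $\theta_i-\theta_{i-1}=O(k)$. With $\kappa=\alpha/\pi$ we obtain
$\EE|\widetilde\cN(k)-\kappa kL|^2\le C$ for $k^2L\le4$. Since
$k/(1\pm Ck)=k+O(k^2)$, the proposition follows from~\eqref{eq:string}.
\end{proof}

\subsection{Completion of the proof}

Let $b$ be small and $L=\lfloor1/b\rfloor$. For a large integer $M$, consider
$\Lambda=X_{0,ML}$ with Dirichlet conditions on $\Sigma_0\cup\Sigma_{ML}$. It
is the union of the $M$ blocks $\Lambda_i=X_{(i-1)L,iL}$.

Let $\lambda=k^2\in(0,b)$. Imposing Dirichlet conditions at the two ends of
$\Lambda_i$ changes $\cN_\Lambda(\lambda,\ell)$ by $O(1)$. Hence
\[
 \cN_\Lambda(\lambda,\ell)=\bigl(\cN_{(i-1)L,iL}(k)-\kappa kL\bigr)+U_i+O(1),
\]
where $U_i$ depends only on the lengths outside $\Lambda_i$. The sum of
$\sigma_e$ over the edges of $\Lambda_i$ is centred and independent of $U_i$,
and its second moment is at most $CL$ by~\eqref{eq:score}. We apply
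Proposition~\ref{prp:count} and the Cauchy--Schwarz inequality to each block,
and obtain
\begin{equation}\label{eq:cov}
 \Bigl|\EE\Bigl(\cN_\Lambda(\lambda,\ell)\sum_{e\in E(\Lambda)}\sigma_e\Bigr)
 \Bigr|\le CM\sqrt L\le C\sqrt b\,|E(\Lambda)| .
\end{equation}

Let $0\le\xi\in C_c^\infty(0,b)$ and
$\Theta(\ell)=\int\xi(\lambda)\cN_\Lambda(\lambda,\ell)\,d\lambda$. Along the
line $\ell+t\one_\cS$, the forms $\hh_\ell$ and $\|\cdot\|_\ell^2$ are analytic
on a fixed domain. So the eigenvalues $\lambda_j$ and normalised
eigenfunctions $f_j$ can be chosen analytic in $t$ \cite[Ch.~VII]{Kat}.
Differentiating the forms gives the Hadamard formula
$-\dot\lambda_j=\|\one_\cS Df_j\|_0^2+\lambda_j\|\one_\cS f_j\|_0^2$. Therefore
\[
 \EE\sum_j\xi(\lambda_j)\lambda_j\|\one_\cS f_j\|_0^2
 \le\EE\,\frac d{dt}\Big|_{t=0}\Theta(\ell+t\one_\cS)
 =\EE\Bigl(\Theta(\ell)\sum_{e\in E(\Lambda)}\sigma_e\Bigr).
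\]
The last equality is an integration by parts against the densities $g_e$, for
fixed $\cS$. By~\eqref{eq:cov}, the right side is at most
$C\sqrt b\,|E(\Lambda)|\int\xi$. As $\xi$ is arbitrary,
\begin{equation}\label{eq:onS}
 \EE\sum_{\lambda_j\in I}\|\one_\cS f_j\|_0^2
 \le C\sqrt b\,|E(\Lambda)|\,\mu(I)
 \qquad\text{for Borel sets }I\subset(0,b).
\end{equation}

Now apply~\eqref{eq:sample} to the compact graph $\Lambda$, with the system of
Lemma~\ref{lem:tour} and $n$ as in~\eqref{eq:n}. Each edge lies in at most $4n$
of the sets $B_e$, so
\[
 \sum_e|\langle\phi_e,f\rangle_0|^2
 \le\frac2{pn}\sum_e\|\one_{S_e}f\|_0^2\le\frac8p\|\one_\cS f\|_0^2 .
\]
Using~\eqref{eq:onS} and $1/n\le C\sqrt b$, we conclude that
\[
 \EE\tr P(I)\le C\sqrt b\,|E(\Lambda)|\,\mu(I)
 \le C|E(\Lambda)|\int_I\lambda^{-1/2}\,d\lambda
 \qquad\text{for }I\subset(b/2,b).
\]
Let $M\to\infty$. Since $N$ is continuous, \eqref{eq:approx} for the group
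$\langle T^Q\rangle$ and Fatou's lemma show that
$N'(\lambda)\le C\lambda^{-1/2}$ almost everywhere on $(b/2,b)$. The constant
does not depend on $b$. This completes the proof of Theorem~\ref{thm:ids}.
\qed

\end{document}
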